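\documentclass[11pt]{amsart}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{remark}[thm]{Remark}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ex}[thm]{Example}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\bb}[1]{\mathbb{#1}}
\newcommand{\cl}[1]{\mathcal{#1}}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title[An Uncomputable Norm]{A Commutative Operator Algebra with an Uncomputable Norm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the supremum of $\|p(T)\|$ over all commuting tuples of operators that satisfy a polynomial inequality $\|F(T)\|\le 1$. For each $C>1$ we construct a single matrix polynomial $F$ for which no algorithm can separate the polynomials with supremum at most $1$ from those with supremum at least $C$. For all of the polynomials that we use, the supremum over commuting matrices is at most $1$. Thus a finitely presented commutative operator algebra can have an uncomputable norm and fail to be residually finite dimensional. We deduce that factorizations of Agler type admit no computable degree bound, and that the Schur--Agler distance to a fixed polynomial ideal on a matrix ball is uncomputable.
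\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a matrix of polynomials in $d$ variables. If $T=(T_1,\dots,T_d)$ is a commuting tuple of Hilbert space operators, then $F(T)$ is an operator matrix and so has a norm. Suppose that the inequality $\|F(T)\|\le1$ bounds each $\|T_j\|$. Taking the supremum of $\|p(T)\|$ over its solutions, for every matrix of polynomials $p$, and factoring out the null elements, produces an operator algebra in the sense of \cite{BRS}. These are the {\em finitely presented commutative operator algebras.} They include the polynomials in Agler's norm for commuting contractions \cite{Ag} and in the norm for commuting row contractions, and they underlie the function theory of \cite{AT}, \cite{BB} and \cite{MP} on domains of the form $\{z:\|F(z)\|<1\}$.

Mittal and Paulsen \cite{MP} attach two norms to such a domain. The local norm is always determined by commuting matrices. The universal norm is the supremum described above, and their paper ends by asking how generally the two agree. Behind this lies a more basic question: can the universal norm at least be recovered from commuting matrices, or computed by any means at all? If the operators are required to be normal, then it is the maximum of $|p|$ on a semialgebraic set, and Tarski's decision procedure computes it.

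In this paper we show that without normality both answers are negative, by an arbitrarily large factor. One fixed presentation encodes the halting problem in its norm, while commuting matrices see none of it.

Our results should be compared with those for noncommuting variables. Fritz, Netzer and Thom \cite{FNT} asked whether the norm of $C^*(\bb F_2\times\bb F_2)$ is computable. Goldbring and Sinclair \cite{GS} showed that it is not, using Lin's theorem $\mathrm{MIP}^{co}=\mathrm{coRE}$ \cite{Lin}, a counterpart of $\mathrm{MIP}^*=\mathrm{RE}$ \cite{JNVWY}. See also \cite{MSZ} for the undecidability of exact positivity. Those results rest on families of noncommuting unitaries, and we use none of them. Residual finite dimensionality of non-selfadjoint algebras is studied in \cite{MP}, \cite{CR} and \cite{Ha}.

Our proof turns norm inequalities into difference inequalities for a function $u$ on $\bb Z^N$. One of these forces $u$ to approach a constant at least as fast as $|y|^{-2}$, and another forbids faster decay. A nonconstant solution therefore has a homogeneous limit at infinity, and for this limit the inequalities become differential equations that encode a Diophantine problem. An obstruction to solving these equations, however small, excludes every nonconstant $u$. This is the source of the gap. Three ingredients are borrowed. Encoding Diophantine equations in linear differential equations goes back to Adler \cite{Ad}; see also \cite{DL}. The decay estimate uses the test function method \cite{MiP}. Finally, we exploit the fact, found by Harvey and Lawson \cite{HL}, that the quaternionic plurisubharmonic functions of \cite{Al} have a large family of homogeneous tangents.

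We begin with the definitions. Finitely many inequalities can be combined into one by a direct sum. We also allow Laurent polynomials, with the understanding that the operators are then invertible.

\begin{defn}
A commuting tuple $T$ is {\bf admissible} for $F$ if $\|F(T)\|\le1$. The {\bf universal norm} $\|p\|_u$ is the supremum of $\|p(T)\|$ over all admissible tuples, and $\|p\|_{fd}$ is the supremum over admissible tuples of matrices. The algebra presented by $F$ is {\bf RFD} if $\|p\|_u=\|p\|_{fd}$ for every matrix of polynomials $p$.
\end{defn}

Here is our main theorem. The case of interest is that of a set $S$ which is not recursive.

\begin{thm}\label{main}
Let $S$ be a recursively enumerable set of positive integers and let $C>1$. There exist an integer $d$, a matrix $F$ over $\bb Q[z_1,\dots,z_d]$ and a computable sequence $p_1,p_2,\dots$ in $\bb Q[z_1,\dots,z_d]$ such that:
\begin{itemize}
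\item[(i)] every coordinate function is an entry of $F$, and $G=\{z:\|F(z)\|<1\}$ is biholomorphic to a polydisk;
\item[(ii)] $\|p_a\|_{fd}\le1$ for every $a$;
\item[(iii)] $\|p_a\|_u\le 1$ if $a\in S$;
\item[(iv)] $\|p_a\|_u\ge C$ if $a\notin S$.
\end{itemize}
\end{thm}

The following example shows how operators can differ from matrices, and it will be part of the construction. For $u:\bb Z^N\to\bb R$ with bounded increments, let $T^{(u)}$ be the $N$-tuple of coordinate shifts on the Hilbert space with orthogonal basis $(\xi_y)_{y\in\bb Z^N}$ and $\|\xi_y\|^2=e^{u(y)}$. These operators are bounded, invertible and commuting.

\begin{ex}\label{polya}
Let $F_0$ be the column consisting of the $2N$ entries $z_j^{\pm1}/2N$ and of $4N^2-2N$ further entries equal to $1/2N$. Then $T$ is admissible exactly when
\begin{equation}\label{walk}
\sum_{j=1}^N \bigl(T_j^*T_j+(T_j^{-1})^*T_j^{-1}\bigr)\le 2N\cdot I .
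\end{equation}
For matrices this forces every $T_j$ to be unitary: take the trace and use $x+x^{-1}\ge2$. On the other hand, $T^{(u)}$ is admissible exactly when $e^u$ is superharmonic for the simple random walk. If $N\ge3$ we may take $e^u$ to be the Green's function, and then $\|z_1\|_u>1=\|z_1\|_{fd}$.
\end{ex}

The same threshold of three dimensions governs the non-cyclic functions in the Drury--Arveson space found in \cite[Theorem 4.8]{APRSS}.

\section{Norm Inequalities and Difference Inequalities}

The goal of this section is to show that a translation invariant linear matrix inequality can be imposed by a norm inequality, up to a quadratic error.

Let $e_1,\dots,e_N$ be the standard basis of $\bb Z^N$. For a function $u$ on $\bb Z^N$ we write $\nabla u(y)=(u(y+e_j)-u(y))_j$ and $\Delta u(y)=\sum_{j,\pm}(u(y\pm e_j)-u(y))$. For functions on $\bb R^N$, $\Delta$ is the usual Laplacian and $D^2$ is the Hessian. We put $\jb y=(1+|y|^2)^{1/2}$.

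\begin{defn}
A {\bf profile} of a commuting $N$-tuple $T$ of invertible operators is a function $u(y)=\log\|T^y\xi\|^2$ on $\bb Z^N$, where $\xi\ne0$. A {\bf difference operator} of size $q$ is a finite sum
\[ L_tu(y)=\sum_\gamma L_\gamma(t)\,u(y+\gamma), \]
where the $L_\gamma$ are symmetric $q\times q$ matrices over $\bb Q[t]$ and $\sum_\gamma L_\gamma=0$.
\end{defn}

Profiles have bounded increments. If all profiles of $T$ are constant, then every $T_j$ is unitary.

\begin{prop}\label{realize}
For every difference operator $L$ there are a matrix $F_L(\omega,z)$ of Laurent polynomials with rational coefficients, a finite set $\Gamma\subseteq\bb Z^N$ containing $e_1,\dots,e_N$, and $c_L>0$, such that the following hold whenever $\omega\in\bb T$ and $t=\re\omega$.
\begin{itemize}
\item[(i)] If $\|F_L(\omega,T)\|\le1$, then every profile $u$ of $T$ satisfies $L_tu\ge0$. If moreover $q=1$, then $L_tu\ge c|\nabla u|^2$ for some $c>0$.
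\item[(ii)] Put $\osc u(y)=\max_{\gamma\in\Gamma}|u(y+\gamma)-u(y)|$. If $\osc u\le1$ and $c_LL_tu\ge2(\osc u)^2I$ everywhere, then $\|F_L(\omega,T^{(u)})\|\le1$.
\end{itemize}
\end{prop}

\begin{proof}
Let $\epsilon_i$ and $E_{ik}$ be the standard basis and the matrix units of size $q$. Substitute $t=(\omega+\bar\omega)/2$. A positive integer multiple of $L_tu(y)$ is then a sum of terms
\[ 2(\sigma E_{ik}+\bar\sigma E_{ki})\,(u(y+\gamma)-u(y)),\qquad \sigma=\pm\omega^n, \]
where $i=k$ is allowed. The vectors $v_\pm=\epsilon_i\pm\bar\sigma\epsilon_k$ satisfy
\[ v_+v_+^*-v_-v_-^*=2(\sigma E_{ik}+\bar\sigma E_{ki}),\qquad v_+v_+^*+v_-v_-^*=2(E_{ii}+E_{kk}). \]
For each term, put the pairs $(v_-,\gamma)$, $(v_+,0)$ on a list $\mathsf A$, and the pairs $(v_+,\gamma)$, $(v_-,0)$ on a list $\mathsf B$. Add to both lists every pair $(\epsilon_i,\gamma)$ with $\gamma\in\{0,e_1,\dots,e_N\}$. Then add further copies of the pairs $(\epsilon_i,0)$ to both, until the sum of $vv^*$ over either list is $bI$ for an integer $b$.

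Let $\Gamma$ be the set of lattice points that occur. Let $A_\gamma$ be $b^{-1}\sum vv^*$, summed over the pairs $(v,\gamma)$ in $\mathsf A$, and define $B_\gamma$ from $\mathsf B$ in the same way. Then, for some $c_L>0$,
\[ \sum_\gamma A_\gamma=\sum_\gamma B_\gamma=I,\qquad \sum_\gamma(B_\gamma-A_\gamma)u(y+\gamma)=c_LL_tu(y). \]
Define
\[ F_L=b^{-1}\bigl(v^*v'\,z^{\gamma-\gamma'}\bigr)_{(v,\gamma)\in\mathsf A,\ (v',\gamma')\in\mathsf B}, \]
writing $\omega^{-1}$ for $\bar\omega$.

Let $u$ be the profile belonging to $\xi$. Fix $y$ and put $u_\gamma=u(y+\gamma)-u(y)$. The operator $F_L(\omega,T)$ maps $\bigoplus_{\mathsf B}\bb C\,T^{y+\gamma'}\xi$ into $\bigoplus_{\mathsf A}\bb C\,T^{y+\gamma}\xi$. In the natural orthonormal bases its matrix is $XY^*$, where $X$ has rows $b^{-1/2}e^{u_\gamma/2}v^*$ and $Y$ has rows $b^{-1/2}e^{-u_{\gamma'}/2}v'^*$. This is a contraction exactly when $X^*X\le(Y^*Y)^{-1}$, that is,
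\begin{equation}\label{means}
\sum_\gamma A_\gamma e^{u_\gamma}\le\Bigl(\sum_\gamma B_\gamma e^{-u_\gamma}\Bigr)^{-1}.
\end{equation}
The operator $F_L(\omega,T^{(u)})$ is the direct sum over $y$ of these matrices.

The logarithm is operator monotone and operator concave. By Jensen's operator inequality \cite{Ch}, \eqref{means} gives
\[ \sum A_\gamma u_\gamma\le\log\sum A_\gamma e^{u_\gamma}\le-\log\sum B_\gamma e^{-u_\gamma}\le\sum B_\gamma u_\gamma . \]
Hence $L_tu\ge0$. When $q=1$, the numbers $u_\gamma$ are bounded uniformly in $y$ and $A_0,A_{e_j}\ge1/b$. So by strict concavity the first inequality holds with a margin $c\sum_ju_{e_j}^2$. This proves (i).

For (ii), use $e^x\le1+x+x^2$ for $|x|\le1$, and $Z^{-1}\ge2I-Z$ for $Z>0$. The left side of \eqref{means} is at most $I+\sum A_\gamma u_\gamma+(\osc u)^2I$, and the right side is at least $I+\sum B_\gamma u_\gamma-(\osc u)^2I$.
\end{proof}

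\section{Diophantine Equations and Differential Equations}

Fix a recursively enumerable set $S$ of positive integers. By the theorem of Davis, Putnam, Robinson and Matiyasevich \cite{Ma}, there is $P\in\bb Z[n_0,\dots,n_k]$ such that a positive integer $a$ lies in $S$ if and only if $P(a,n_1,\dots,n_k)=0$ for some $n_1,\dots,n_k\in\bb N=\{0,1,\dots\}$. In this section we convert $P$ into a system of differential equations depending on a parameter $t$.

\begin{prop}\label{pde}
There is an integer $m$ with the following property. For every $\varepsilon>0$ there is a finite system $(E_t)$ of homogeneous linear differential equations for one real function $f$ on $\bb R^m$, of order at most two and with coefficients in $\bb Q[t,x]$, such that:
\begin{itemize}
\item[(i)] if $a\notin S$ and $t=1/a$, then $(E_t)$ has a smooth solution on $[-\frac12,\frac12]^m$ with $\|f-1\|_{C^5}\le\varepsilon$;
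\item[(ii)] if $a\in S$, $0<\rho\le\frac12$, $t>0$ and $|1/t-a|<\rho$, then every nonnegative, locally integrable distributional solution on $(-\rho,\rho)^m$ is zero.
\end{itemize}
\end{prop}

\begin{proof}
For $n=(n_0,\dots,n_k)$ put
\[ Q_t(n,s)=(tn_0-1-ts)^2+t^2P(n)^2=\sum_{|\alpha|\le D}c_\alpha(t,s)\,n^\alpha . \]
The coordinates of $\bb R^m$ will be a real variable $s$, together with the real and imaginary parts of complex variables $\zeta_0,\dots,\zeta_k$ and $\sigma_\alpha$, $|\alpha|\le D$. Let $\cl N_j=\zeta_j\partial_{\zeta_j}-\bar\zeta_j\partial_{\bar\zeta_j}$, which is $-i$ times the angular derivative in the variable $\zeta_j$. Given $f$, write
\[ \phi_\alpha=\partial f/\partial\sigma_\alpha,\qquad f_0=f-2\re\sum_\alpha\sigma_\alpha\phi_\alpha . \]
Let $\delta>0$ be a small rational number. The system $(E_t)$ consists of the real and imaginary parts of the following equations:
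\begin{enumerate}
\item all second derivatives of $f$ in the $\sigma$ variables vanish;
\item all first derivatives of $f_0$ vanish;
\item $\phi_{\alpha+e_j}=\cl N_j\phi_\alpha$ for $|\alpha|<D$ and $0\le j\le k$;
\item $\prod_j(1-\zeta_j)\cdot\sum_\alpha c_\alpha(t,s)\phi_\alpha=\delta t^2f_0$.
\end{enumerate}

Suppose that $a\notin S$ and $t=1/a$. Set
\[ \phi_\alpha=\delta\sum_{n\in\bb N^{k+1}}\frac{n^\alpha\zeta^n}{(n_0-a-s)^2+P(n)^2},\qquad f=1+2\re\sum_\alpha\sigma_\alpha\phi_\alpha . \]
For $|s|\le\frac12$ each denominator is at least $\frac14$, since either $n_0\ne a$ or $P(n)\neq0$. Hence the first five $s$-derivatives of its reciprocal are bounded by an absolute constant. On the cube we have $|\zeta_j|\le2^{-1/2}$. So $f$ is a smooth solution, and $\|f-1\|_{C^5}$ is at most $\delta$ times a constant that does not depend on $a$. This gives (i) for small $\delta$.

Now let $f$ be as in (ii). By (1) and (2), $f=c+2\re\sum\sigma_\alpha\phi_\alpha(\zeta,s)$ with $c$ constant. Since $f\ge0$, we have $c\ge0$ and $|\phi_\alpha|\le c/\rho$. By (3) and (4),
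\[ Q_t(\cl N,s)\phi_0=c\,\delta t^2\sum_n\zeta^n . \]
Choose $n$ with $n_0=a$ and $P(n)=0$. Integrate in $\zeta$ against $\bar\zeta^n\psi(\zeta)$, where $\psi\ge0$ is a nonzero test function that is supported near $0$ and is rotation invariant in each variable. We obtain a bounded function $\Phi$ such that
\[ (a-1/t-s)^2\,\Phi(s)=c\,\delta\int|\zeta^n|^2\psi\qquad\text{for almost every } s\in(-\rho,\rho). \]
The first factor vanishes at a point of this interval. Therefore $c=0$, and so $f=0$.
\end{proof}

\section{Quaternionic Superharmonic Functions}

The system $(E_t)$ has variable coefficients, whereas Proposition~\ref{realize} requires constant ones. In this section we replace $(E_t)$ by a matrix inequality with constant coefficients. The variables will reappear as null vectors of the matrix. From now on, no constant depends on $a$.

Put $N=8(m+1)$ and identify $\bb R^N$ with $(\bb H^2)^{m+1}$, where $\bb H$ denotes the quaternions. Write $y=(y_0,\dots,y_m)$ and $\tau_j=|y_j|^2$. Let $\Pi_y$ be the orthogonal projection onto $y\bb H=\{yq:q\in\bb H\}$. The group $\cl G=Sp(2)^{m+1}$ acts on the left and commutes with right multiplication. Its orbits are the level sets of $\tau=(\tau_0,\dots,\tau_m)$.

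For a real symmetric $N\times N$ matrix $X$, define $K(X)$ by
\[ \langle K(X)v,v'\rangle=-\sum_{\iota\in\{1,\mathbf i,\mathbf j,\mathbf k\}}\langle X(v\iota),v'\iota\rangle , \]
and write $Kw=K(D^2w)$. Thus $Kw\ge0$ says that $w$ is superharmonic along quaternionic lines. If $w=W(\tau)$, and subscripts on $W$ denote partial derivatives, then the chain rule gives
\begin{equation}\label{hess}
\langle Kw\,v,v'\rangle=-8\sum_jW_j\langle v_j,v_j'\rangle-4\sum_{j,l}W_{jl}\langle y_j^*v_j,\,y_l^*v'_l\rangle .
\end{equation}
Here $y_j^*v_j\in\bb H=\bb R^4$ is the quaternionic inner product.

The functions $x_l(y)=\frac12\bigl(\tau_l/|y|^2-\frac1{m+1}\bigr)$, $1\le l\le m$, map $\bb R^N\setminus\{0\}$ onto a simplex $\Sigma\subseteq[-\frac12,\frac12]^m$. Fix $0<\rho\le\frac12$ so that $(-\rho,\rho)^m\subseteq\Sigma$.

\begin{defn}
The {\bf lift} of a function $f$ on $\Sigma$ is $w(y)=|y|^{-2}f(x(y))$.
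\end{defn}

The lifts are exactly the $\cl G$-invariant functions that are homogeneous of degree $-2$. Each has the form $W(\tau)$, with $W$ homogeneous of degree $-1$.

\begin{lemma}\label{est}
There is $\varepsilon>0$, depending only on $m$, with the following property. Let $f$ be smooth with $\|f-1\|_{C^5}\le\varepsilon$, let $w=W(\tau)$ be its lift, and put $U(y)=W(\tau_0+1,\tau_1,\dots,\tau_m)$. Then, with constants depending only on $m$:
\begin{itemize}
\item[(i)] $Kw\ge4|y|^{-4}(I-\Pi_y)$, $-\Delta w\ge|y|^{-4}$ and $D^2w=O(|y|^{-4})$;
\item[(ii)] $D^jU=O(\jb y^{-2-j})$ for $j\le5$, and $D^2U-D^2w=O(|y|^{-6})$ for $|y|\ge1$;
\item[(iii)] $U(0)\ge\frac12$, $-\Delta U\ge\jb y^{-4}$ and $\Delta^2U\ge\jb y^{-6}$.
\end{itemize}
\end{lemma}

\begin{proof}
Take $v'=yq$ in \eqref{hess}. We have $\langle v_j,y_jq\rangle=\langle y_j^*v_j,q\rangle$ and $y_l^*y_lq=\tau_lq$, while $\sum_l\tau_lW_{jl}=-2W_j$ by Euler's relation. So the two sums cancel, and $Kw$ annihilates $y\bb H$. For $f=1$, \eqref{hess} gives $Kw=8|y|^{-4}(I-\Pi_y)$, and $-\Delta w=2(N-4)|y|^{-4}$. In general $D^2w$ differs from this case by $O(\varepsilon|y|^{-4})$, which gives (i).

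The function $W(\tau_0+y'^2,\tau_1,\dots,\tau_m)$ is smooth and homogeneous of degree $-2$ in $(y,y')\in\bb R^{N+1}\setminus\{0\}$, and it is even in $y'$. It equals $w$ at $y'=0$ and $U$ at $y'=1$. This gives (ii). It also shows that $D^j(U-\jb y^{-2})=O(\varepsilon\jb y^{-2-j})$ for $j\le 5$. Finally,
\[ -\Delta\jb y^{-2p}=2p(N-2p-2)\jb y^{-2p-2}+4p(p+1)\jb y^{-2p-4}. \]
Since $N\ge8$, we get $-\Delta\jb y^{-2}\ge8\jb y^{-4}$ and $\Delta^2\jb y^{-2}\ge64\jb y^{-6}$, and (iii) follows.
\end{proof}

We fix this $\varepsilon$, and the system $(E_t)$ that Proposition~\ref{pde} provides for it.

\begin{lemma}\label{ops}
There are an integer $r\ge2$ and operators
\[ \cl A_i=\sum_{\mu,\nu}a_{i\mu\nu}(t,y)\,\partial_\mu\partial_\nu,\qquad 1\le i\le\ell, \]
with coefficients in $\bb Q[t,y]$, such that:
\begin{itemize}
\item[(i)] $a_{i\mu\nu}(t,yq)=|q|^ra_{i\mu\nu}(t,y)$ for all $q\in\bb H$;
\item[(ii)] each $\cl A_i$ commutes with the action of $\cl G$;
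\item[(iii)] a locally integrable $f$ solves $(E_t)$ in the interior of $\Sigma$ if and only if its lift satisfies $\cl A_1w=\dots=\cl A_\ell w=0$ on the set where all $y_j\ne0$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $y^{(j)}$ be the vector obtained from $y$ by setting all blocks except the $j$th equal to zero. Put $\cl E_{jl}w=\langle Kw\,y^{(j)},y^{(l)}\rangle$, and let $\Delta_j$ be the Laplacian in the $j$th block. The operators $\cl E_{jl}$ and $\tau_j\Delta_j$ commute with $\cl G$. They satisfy (i) with $r=2$, because for a unit quaternion $q$ the four elements $q\iota$ form another orthonormal basis of $\bb H$. For $w=W(\tau)$,
\[ \cl E_{jl}w=-8\delta_{jl}\tau_jW_j-4\tau_j\tau_lW_{jl},\qquad \tau_j\Delta_jw=16\tau_jW_j+4\tau_j^2W_{jj}. \]
So if $\cl T_{jl}=-\frac14\cl E_{jl}$ for $j\ne l$, and $\cl T_{jj}=-\frac14(\tau_j\Delta_j+2\cl E_{jj})$, then $\cl T_{jl}w=\tau_j\tau_lW_{jl}$ in all cases.

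On the hyperplane $\sum\tau_j=1$ we have $f=W$ and $\partial_{x_l}=2(\partial_{\tau_l}-\partial_{\tau_0})$. Euler's relations give $W_j=-\frac12\sum_l\tau_lW_{jl}$ and $W=\frac12\sum_{j,l}\tau_j\tau_lW_{jl}$. Thus each equation of $(E_t)$ can be written as $\sum b_{jl}(t,\tau)W_{jl}=0$ with polynomial coefficients. Use powers of $\sum\tau_j$ to make all the coefficients homogeneous in $\tau$ of one degree, and multiply by $(\tau_0\cdots\tau_m)^2$. The equation becomes $\sum c_{jl}(t,\tau)\cl T_{jl}w=0$, and these are the required operators. The computations are valid for distributions, since $\tau$ is a submersion where all $y_j\ne0$.
\end{proof}

By (i), each coefficient can be written as $a_{i\mu\nu}(t,y)=\langle\hat a_{i\mu\nu}(t),y^{\otimes r}\rangle$ for a unique symmetric tensor $\hat a_{i\mu\nu}(t)\in(\bb R^N)^{\otimes r}$. For a symmetric matrix $X$, let $B_t(X)$ be the $N^r\times\ell$ matrix whose $i$th column is $\sum_{\mu,\nu}X_{\mu\nu}\hat a_{i\mu\nu}(t)$. For an $N\times N$ matrix $Y$, let $Y^{[r]}$ be the sum of the $r$ operators $I\otimes\dots\otimes Y\otimes\dots\otimes I$. With a rational $\eta>0$ to be chosen, define
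\[ M_t(X)=\begin{pmatrix}K(X)^{[r]}&\eta B_t(X)\\ \eta B_t(X)^{\mathsf T}&-(\tr X)I_\ell\end{pmatrix}. \]
This is linear in $X$, with coefficients in $\bb Q[t]$.

Fix a continuous radial function $\chi$ with $0\le\chi\le1$, equal to $1$ on the unit ball and of compact support. For a positive Radon measure $w$ on $\bb R^N$ put
\[ \mu_w(R)=R^{2-N}\int\chi(y/R)\,dw(y). \]

\begin{prop}\label{cont}
If $\eta$ is small enough, then the following hold.
\begin{itemize}
\item[(i)] If $a\notin S$ and $t=1/a$, then the lift $w$ of the solution in Proposition~\ref{pde}(i) satisfies $M_t(D^2w)\ge0$ on $\bb R^N\setminus\{0\}$.
\item[(ii)] If $a\in S$, $t>0$ and $|1/t-a|<\rho$, then there is no positive Radon measure $w$ on $\bb R^N$ such that $M_t(D^2w)\ge0$ as a distribution, $\mu_w(1)=1$, and $\mu_w(R)\le1$ for all $R\ge1$.
\end{itemize}
\end{prop}

\begin{proof}
(i) By Lemma~\ref{ops} and continuity, $\cl A_iw=0$ away from the origin. If $b_i$ is the $i$th column of $B_t(D^2w(y))$, then
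\[ \langle b_i,(yq)^{\otimes r}\rangle=|q|^r\cl A_iw(y)=0\qquad(q\in\bb H). \]
As $b_i$ is a symmetric tensor, polarization gives $\Pi_y^{\otimes r}b_i=0$. By Lemma~\ref{est}(i), the upper left block of $M_t(D^2w)$ is at least $4|y|^{-4}(I-\Pi_y^{\otimes r})$ and the lower right block is at least $|y|^{-4}I$. Also $b_i=O(|y|^{-4})$, uniformly for $0\le t\le1$. So one small $\eta$ works for all $a$.

(ii) Suppose that $w$ exists. The diagonal blocks show that $Kw\ge0$ and $-\Delta w\ge0$. In particular, $w$ is given by a nonnegative superharmonic function.

Put $\cl Ew=\langle Kw\,y,y\rangle$, a positive measure. The operator $\cl E$ commutes with the left action of $Sp(2m+2)$, which is transitive on spheres. So the spherical average of $\cl Ew$ is $\cl E\bar w$, where $\bar w$ is the spherical average of $w$. Writing $\bar w=g(R^{-2})$ with $R=|y|$, we find
\begin{equation}\label{radial}
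\cl E\bar w=-R^2\bigl(\bar w''+3R^{-1}\bar w'\bigr)=-4R^{-4}g''(R^{-2}).
\end{equation}
Thus $g$ is concave and nonnegative on $(0,\infty)$, and so $h(R)=R^2\bar w(R)$ is continuous and nondecreasing. Now
\[ \mu_w(R)=\int\chi(y)|y|^{-2}h(R|y|)\,dy . \]
Since $\mu_w(R)\le\mu_w(1)$ for all $R\ge1$, the function $h$ is constant. Hence $\bar w=c|y|^{-2}$ with $c>0$.

The positive measures that have this spherical average and satisfy $M_t(D^2w)\ge0$ form a nonempty, convex, vaguely compact set. It is invariant under the commuting maps $w\mapsto R^2w(R\,\cdot)$. By the Markov--Kakutani theorem we may assume that $w$ is homogeneous of degree $-2$.

By \eqref{radial}, the positive measure $\cl Ew$ has spherical average zero away from the origin, so it vanishes there. For $V(y)=(y^{\otimes r},0)$ this gives
\[ \langle M_t(D^2w)V,V\rangle=r|y|^{2r-2}\cl Ew=0 . \]
Since $M_t(D^2w)$ is a positive matrix-valued measure, $M_t(D^2w)V=0$ away from the origin. The last $\ell$ components of this equation say that $\cl A_iw=0$.

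Finally, average $w$ over $\cl G$. The result is still homogeneous and is annihilated by every $\cl A_i$, so it is the lift of a solution $f$ of $(E_t)$. It is also a nonzero, nonnegative superharmonic function, so it is positive everywhere. Thus $f>0$ almost everywhere on $(-\rho,\rho)^m$, contrary to Proposition~\ref{pde}(ii).
\end{proof}

\section{An Undecidable Liouville Theorem}

We now return to the lattice. Let $\cl D^2u$ be the matrix with entries $\cl D_\mu\cl D_\nu u$, where $\cl D_\mu u(y)=\frac12(u(y+e_\mu)-u(y-e_\mu))$. For an integer $\Lambda>0$ to be chosen, define the difference operator
\begin{equation}\label{Ldef}
L_tu=M_t(\cl D^2u)+\Lambda(\Delta^2u)I .
\end{equation}
The last term will absorb the errors of discretization, and it disappears at large scales. Let $Q_R=[-R,R]^N\cap\bb Z^N$.

\begin{lemma}\label{apriori}
Suppose that $u:\bb Z^N\to\bb R$ has bounded increments, that $-\Delta u\ge0$, and that $\Delta^2u\ge c|\nabla u|^2$ for some $c>0$. Then there is a constant $u_\infty$ such that $u\ge u_\infty$ and $\sum_{Q_R}(u-u_\infty)=O(R^{N-2})$ for $R\ge1$.
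\end{lemma}

\begin{proof}
Let $\psi(y)=\jb{y/R}^{-2N}$, so that $|\nabla\Delta\psi|\lesssim R^{-3}\psi$ and $\sum\psi\lesssim R^N$. Summation by parts is justified because $u$ grows at most linearly, and it gives
\[ c\sum\psi|\nabla u|^2\le\sum\psi\,\Delta^2u=-\sum\nabla\Delta\psi\cdot\nabla u\lesssim R^{N/2-3}\Bigl(\sum\psi|\nabla u|^2\Bigr)^{1/2}. \]
So the mean of $|\nabla u|^2$ over $Q_R$ is $O(R^{-6})$. Let $u_R$ be the mean of $u$ over $Q_R$. By the Poincar\'e inequality, the mean of $|u-u_R|$ over $Q_R$ is $O(R^{-2})$. Hence $u_{2R}-u_R=O(R^{-2})$. The means along powers of $2$ therefore converge to some $u_\infty$, and $\sum_{Q_R}|u-u_\infty|=O(R^{N-2})$.

The transition probabilities of the simple random walk satisfy $\pi_n(y)\lesssim n^{-N/2}e^{-c'|y|^2/n}$ for some $c'>0$ \cite{HS}. Since $u$ is superharmonic,
\[ u(y)-u_\infty\ge\sum_{y'}\pi_n(y'-y)\,(u(y')-u_\infty). \]
By the bound just proved, the right side tends to $0$ as $n\to\infty$.
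\end{proof}

\begin{thm}\label{liouville}
If $\Lambda$ is large enough, then the following hold.
\begin{itemize}
\item[(i)] Let $a\in S$, $t>0$ and $|1/t-a|<\rho$. If $u$ satisfies the hypotheses of Lemma~\ref{apriori} and $L_tu\ge0$, then $u$ is constant.
\item[(ii)] Let $a\notin S$ and $t=1/a$. Then there is $u:\bb Z^N\to\bb R$ with $u(0)\ge\frac12$, $u=O(\jb y^{-2})$, $\nabla u=O(\jb y^{-3})$ and
\[ -\Delta u\ge c\jb y^{-6},\qquad\Delta^2u\ge c\jb y^{-6},\qquad L_tu\ge c\jb y^{-6}I . \]
Here $c>0$ and the implied constants do not depend on $a$.
\end{itemize}
\end{thm}

\begin{proof}
(i) Suppose that $u$ is not constant. After subtracting $u_\infty$, we have $u\ge0$ and $u\ne0$. The function
\[ \mu(R)=R^{2-N}\sum_y\chi(y/R)u(y) \]
is bounded for $R\ge1$ and is positive for large $R$. For large $n$, choose $R_n\ge n$ so that $\mu(R)\le(1+\frac1n)\mu(R_n)$ for all $R\ge n$. Define
\[ w_n=\mu(R_n)^{-1}R_n^{2-N}\sum_yu(y)\,\delta_{y/R_n}. \]
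Then $\mu_{w_n}(R)=\mu(RR_n)/\mu(R_n)$. So the $w_n$ have uniformly bounded mass on compact sets. A subsequence converges vaguely to a positive measure $w$ with $\mu_w(1)=1$ and $\mu_w(R)\le1$ for $R\ge1$.

Let $\psi\ge0$ be a test function and let $v$ be a constant vector. Summing by parts in $\sum_y\psi(y/R_n)\langle L_tu(y)v,v\rangle\ge0$, we get $\int\psi_n\,dw_n\ge0$, where
\[ \psi_n(y)=R_n^2\sum_\gamma\langle L_\gamma(t)v,v\rangle\,\psi(y-\gamma/R_n). \]
The $\psi_n$ are supported in a fixed compact set. By Taylor's theorem they converge uniformly to $\langle M_t(D^2\psi)v,v\rangle$, since the last term of \eqref{Ldef} contributes $O(R_n^{-2})$. Hence $M_t(D^2w)\ge0$, contrary to Proposition~\ref{cont}(ii).

(ii) Let $w$ be as in Proposition~\ref{cont}(i), let $U$ be the corresponding function from Lemma~\ref{est}, and put $u(y)=U(y/R)$. By Taylor's theorem and Lemma~\ref{est}(ii),
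\begin{align*}
\Delta u(y)&=R^{-2}(\Delta U)(y/R)+O(R^{-3}\jb{y/R}^{-5}),\\
\Delta^2u(y)&=R^{-4}(\Delta^2U)(y/R)+O(R^{-5}\jb{y/R}^{-7}).
\end{align*}
Fix $R$ large. Lemma~\ref{est} then gives all of the assertions except the one about $L_t$.

Central differences approximate second derivatives with an error controlled by fourth derivatives. Since $w(y/R)=R^2w(y)$, Lemma~\ref{est}(ii) gives
\[ \cl D^2u(y)=R^2D^2w(y)+O(|y|^{-6})\qquad(|y|\ge R), \]
and $\cl D^2u$ is bounded for $|y|<R$. As $M_t(D^2w)\ge0$, it follows that $M_t(\cl D^2u)\ge-c_1\jb y^{-6}I$ everywhere, with $c_1$ independent of $a$. It remains to choose $\Lambda$ so that $\Lambda c\ge c_1+c$.
\end{proof}

\section{Uncomputable Norms on Presented Domains}

We first obtain a presentation by Laurent polynomials, and then convert it into a polynomial presentation of a domain. With $F_0$ as in Example~\ref{polya} and $L$ as in \eqref{Ldef}, put
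\[ F^\circ(\omega,z)=\omega\oplus\omega^{-1}\oplus F_0\oplus F_{\Delta^2}\oplus F_L . \]

\begin{thm}\label{laurent}
There are $\theta>1$ and a computable sequence of Laurent polynomials $q_a(\omega,z)$ with rational coefficients such that, for the presentation $F^\circ$, we have $\|q_a\|_{fd}\le1$ for all $a$, $\|q_a\|_u\le1$ for $a\in S$, and $\|q_a\|_u\ge\theta$ for $a\notin S$.
\end{thm}

\begin{proof}
Let $J_a=\{t>0:|1/t-a|<\rho\}$. Every real number outside $J_a$ is at distance at least $\rho/2a^2$ from $1/a$. Fix an integer $k_0$ with $e^{-k_0\rho^2/16}\le(2N)^{-1/2}$, and put
\[ \psi_a(t)=\bigl(1-\tfrac14(t-1/a)^2\bigr)^{k_0a^4},\qquad q_a=z_1\,\psi_a\bigl(\tfrac12(\omega+\omega^{-1})\bigr). \]
On $[-1,1]$ we have $0\le\psi_a\le1$ and $\psi_a(1/a)=1$, and $\psi_a\le(2N)^{-1/2}$ outside $J_a$.

In an admissible tuple $(\omega,T)$ the operator $\omega$ is unitary, and $\|T_j^{\pm1}\|\le(2N)^{1/2}$ by \eqref{walk}. For matrices, $T_1$ is unitary by Example~\ref{polya}. Hence $\|q_a\|_{fd}\le1$.

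Let $a\in S$. The unitary $\omega$ is central in the C*-algebra generated by the tuple. Passing to irreducible representations, we may assume that $\omega$ is a scalar, and we put $t=\re\omega$. If $t\notin J_a$, then $\|q_a(\omega,T)\|\le1$ by the choice of $k_0$. If $t\in J_a$, let $u$ be a profile of $T$. By \eqref{walk} and the concavity of the logarithm, $-\Delta u\ge0$. By Proposition~\ref{realize}(i), $\Delta^2u\ge c|\nabla u|^2$ and $L_tu\ge0$. So $u$ is constant by Theorem~\ref{liouville}(i). Thus $T_1$ is unitary, and again $\|q_a(\omega,T)\|\le1$.

Let $a\notin S$. Choose $\omega\in\bb T$ with $\re\omega=1/a$, take $u$ from Theorem~\ref{liouville}(ii), and let $T=T^{(\kappa u)}$. For any fixed finite set $\Gamma$ we have $(\osc\kappa u)^2=O(\kappa^2\jb y^{-6})$. So for a small $\kappa>0$, independent of $a$, Proposition~\ref{realize}(ii) applies to both $\Delta^2$ and $L$. For small $\kappa$ we also have
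\[ \sum_{j,\pm}e^{\kappa(u(y\pm e_j)-u(y))}\le2N+\kappa\Delta u(y)+O(\kappa^2\jb y^{-6})\le2N, \]
which is \eqref{walk}. Thus $(\omega,T)$ is admissible. There is an integer $n$, independent of $a$, with $u(-ne_1)\le\frac14$. Since $u(0)\ge\frac12$, some increment $u(y+e_1)-u(y)$ is at least $1/4n$. Therefore $\|q_a(\omega,T)\|=\|T_1\|\ge\theta$, where $\theta=e^{\kappa/8n}$.
\end{proof}

\begin{lemma}\label{peak}
If $\|Z\|\le1$ and $\|Z(3-2Z)\|\le1$, then $Z^n$ converges to a contractive idempotent $E$ with $ZE=E$, and $\|Z^n-E\|\le4\cdot2^{-n/2}$ for $n\ge1$.
\end{lemma}

\begin{proof}
For any vector $\xi$, expanding the square gives
\[ \|(3-2Z)\xi\|^2=\|\xi\|^2+2(\|\xi\|^2-\|Z\xi\|^2)+6\|(1-Z)\xi\|^2 . \]
Let $\xi$ be a unit vector, and put $b_n=\|Z^n\xi\|^2-\|Z^{n+1}\xi\|^2\ge0$. Applying the identity to $Z^{n+1}\xi$ yields $b_n\ge2b_{n+1}+6\|(1-Z)Z^{n+1}\xi\|^2$. Hence $b_n\le2^{-n}$, and $\|Z^n-Z^{n+1}\|\le2^{-n/2}$ for $n\ge1$. The lemma follows by summing.
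\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Choose $j$ with $\theta^j\ge2C$. Take $j$ copies of all the variables, impose $F^\circ$ on each copy, and replace $q_a$ by the product of its $j$ copies. The upper bounds in Theorem~\ref{laurent} persist. Tensor products of admissible tuples raise the lower bound to $2C$.

Next, for each variable $z$ introduce a variable $z'$, write $z'$ for $z^{-1}$ throughout, and add the inequalities $\|zz'\|\le1$ and $\|2-zz'\|\le1$. By the parallelogram law they are equivalent to $zz'=1$. Rescale the variables so that admissible tuples consist of contractions. This gives a matrix $F'$ and a computable sequence $q_a'$ over $\bb Q[z_1,\dots,z_{d-1}]$ that satisfy (ii), (iii) and (iv), with $2C$ in place of $C$.

Finally, introduce one more variable $\lambda=z_d$. Choose $h$ so that $2^{-h}\|F'(z)\|<1$ on the closed polydisk, and put
\[ F=\lambda\oplus\lambda(3-2\lambda)\oplus z_1\oplus\dots\oplus z_{d-1}\oplus\lambda^hF'(z). \]
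For $\frac12\le|\lambda|\le1$ we have $|\lambda(3-2\lambda)|\ge1$. So the set $\Omega=\{|\lambda|<1,\ |\lambda(3-2\lambda)|<1\}$ lies in $\{|\lambda|<\frac12\}$, and $G=\bb D^{d-1}\times\Omega$. By Rouch\'e's theorem, $\lambda(3-2\lambda)$ maps $\Omega$ bijectively onto $\bb D$. This proves (i).

Let $n(a)$ be the least positive integer such that $4\cdot2^{-n(a)/2}$ times the sum of the moduli of the coefficients of $q_a'$ is at most $1$. Put $p_a=\frac12\lambda^{n(a)}q_a'$. Let $(T,Z)$ be admissible for $F$, and let $E$ be as in Lemma~\ref{peak}. The range of $E$ is invariant for $T$, and $Z$ acts on it as the identity. So the restriction $T'$ of $T$ to this range is admissible for $F'$, and
\[ \|p_a(T,Z)\|\le\tfrac12\bigl(\|q_a'(T')\|+1\bigr). \]
This gives (ii) and (iii). Conversely, if $T$ is admissible for $F'$, then $(T,I)$ is admissible for $F$, which gives (iv). The definition of $p_a$ involves only $a$ and finitely many fixed rational numbers, so the sequence is computable.
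\end{proof}

\section{Applications}

Throughout this section $S$ is not recursive, $C>1$ is rational, and $F$ is the matrix from Theorem~\ref{main}. Polynomials given as inputs to algorithms have rational coefficients.

\begin{cor}
The commutative operator algebra presented by $F$ is not RFD. No algorithm, given $p$ with $\|p\|_u>0$, returns a rational number $\nu$ such that $\|p\|_u\le\nu<C\|p\|_u$.
\end{cor}

\begin{proof}
The first statement follows from parts (ii) and (iv) of Theorem~\ref{main}. The polynomials $p_a$ are nonzero and $G$ is open, so $\|p_a\|_u>0$. For $p=p_a$ we would have $\nu<C$ exactly when $a\in S$.
\end{proof}

By the factorization theorem of Mittal and Paulsen \cite[Theorem 4.5]{MP}, $\|p\|_u<1$ if and only if there are a number $R>0$, an integer $q$ and rows of polynomials $P_0,P_1$ such that
\begin{equation}\label{fact}
1-p(z)\overline{p(w)}=R+P_0(z)P_0(w)^*+P_1(z)\bigl(I-F(z)F(w)^*\bigr)^{(q)}P_1(w)^*,
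\end{equation}
where $(q)$ denotes a direct sum of $q$ copies. For a given bound on the degrees of $P_0$ and $P_1$, the existence of \eqref{fact} is a semidefinite feasibility problem for the Gram matrices of their coefficients, and so it is decidable. Thus $\|p\|_u$ can always be computed as a limit from above, and Theorem~\ref{main} shows that nothing more is true in general. It also rules out effective versions of \eqref{fact}, even with a wide margin.

\begin{cor}
There is no computable function $D$, defined on all polynomials, such that every $p$ with $\|p\|_u\le1/C$ has a factorization \eqref{fact} in which $P_0$ and $P_1$ have degree at most $D(p)$.
\end{cor}

\begin{proof}
Otherwise $a\in S$ would be equivalent to the existence of a factorization of $p_a/C$ of degree at most $D(p_a/C)$.
\end{proof}

The same phenomenon occurs on a classical domain with its usual presentation. Consider the open unit ball of the matrices $Z=(Z_{ij})$ of the same size as $F$. For a polynomial $q$ in the entries, let $\|q\|_{\cl R}$ be the Schur--Agler norm, that is, the supremum of $\|q(Z)\|$ over commuting operators $Z_{ij}$ with $\|(Z_{ij})\|<1$.

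\begin{cor}
Let $\cl I$ be the ideal of polynomials $q$ with $q\circ F=0$. No algorithm, given $q$, distinguishes the case $\inf_{g\in\cl I}\|q+g\|_{\cl R}\le1$ from the case $\inf_{g\in\cl I}\|q+g\|_{\cl R}\ge C$.
\end{cor}

\begin{proof}
Since the coordinates are entries of $F$, each $p_a$ equals $q\circ F$ for a polynomial $q$ that can be computed from $a$. So it suffices to show that the infimum is $\|q\circ F\|_u$. By scaling, $\|\cdot\|_{\cl R}$ is also the supremum over $\|(Z_{ij})\|\le1$. Taking $Z=F(T)$ shows that the infimum is at least $\|q\circ F\|_u$.

Conversely, complete the polynomials in $\|\cdot\|_{\cl R}$ and take the quotient by the closure of $\cl I$. By \cite{BRS}, this quotient has a unital completely isometric representation on a Hilbert space. The images of the $Z_{ij}$ commute, form a contraction and satisfy the relations in $\cl I$. Hence they are the entries of $F(T)$ for an admissible tuple $T$, and the quotient norm of $q$ is $\|(q\circ F)(T)\|$.
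\end{proof}

\begin{remark}
The tuples that give part (iv) of Theorem~\ref{main} have $\lambda=1$. Their spectra lie in a part of $\{z:\|F(z)\|\le1\}$ that has empty interior and is disjoint from the closure of $G$. For this reason the mere failure of locality, in the sense of \cite{MP}, is unsurprising here. The point is that no finite dimensional representations, wherever their spectra lie, determine the norm. We do not know whether the theorem holds for a presentation in which $\{z:\|F(z)\|\le1\}$ is the closure of $G$, or for one consisting of scalar polynomials. Our argument also does not decide whether the local norm of \cite{MP} is always computable.
\end{remark}

\begin{remark}
The number of variables depends on a universal Diophantine equation, and we have made no attempt to reduce it. Example~\ref{polya} shows that three invertible variables are enough to separate operators from matrices. We do not know the least number of variables for which the norm can be uncomputable.
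\end{remark}

\end{document}
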